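\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rough log-log blowup]{Rough log-log blowup for the mass-critical NLS by comparison with finite energy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the log-log blowup regime of $i\partial_tu+\Delta u+|u|^{4/d}u=0$ is stable under $H^s$ perturbations, for every $0<s\le1$ and every dimension in which the spectral property holds. This contains the theorem of Sun and Zheng. Earlier proofs use the $I$-method and repeat the analysis of Merle and Rapha\"el for rough solutions. We show instead that, on each local existence interval, the rough solution is very close in $L^2$ to an exact $H^1$ solution of negative energy and zero momentum, to which the Merle--Rapha\"el inequalities apply unchanged. The comparison needs only a Fourier truncation, the Strichartz inequality and local smoothing.
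\end{abstract}

\maketitle

\section{Introduction}

We consider the focusing mass-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|u|^{\frac4d}u,\qquad (t,x)\in\R\times\R^d.
\end{equation}
For $g=(\lambda,x_0,\gamma)\in(0,\infty)\times\R^d\times\R$, define a unitary operator on $L^2$ by
\[
gf(x)=\frac1{\lambda^{d/2}}f\Big(\frac{x-x_0}{\lambda}\Big)e^{i\gamma}.
\]
If $u$ is a solution, then so are $gu(t/\lambda^2)$ and the Galilean boosts $e^{i\xi\cdot x-i|\xi|^2t}u(t,x-2\xi t)$. The mass $\|u\|_2^2$ is conserved. For $H^1$ solutions, so are the energy and the momentum
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1q\|u\|_q^q,\qquad P(u)=\operatorname{Im}\int\nabla u\,\bar u,\qquad\text{where } q=2+\frac4d.
\]

Let $Q$ be the ground state, the positive radial $H^1$ solution of $\Delta Q-Q+F(Q)=0$. Solutions with $\|u\|_2<\|Q\|_2$ are global \cite{We,Do}, and $H^1$ blowup at the mass of $Q$ was classified in \cite{Me}. Slightly above this mass there is a stable regime of blowup. It was first constructed by Perelman \cite{Pe} for $d=1$, and then described in full by Merle and Rapha\"el under the following hypothesis. We write
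\[
\Lambda=\frac d2+y\cdot\nabla,\qquad (f_1,f_2)=\operatorname{Re}\int f_1\bar f_2,\qquad
\cE(\eps)=\int|\nabla\eps|^2+\int|\eps|^2e^{-|y|}.
\]

\smallskip
\noindent\textbf{Spectral property.} Let $W=\frac2dQ^{\frac4d-1}y\cdot\nabla Q$. Then
\[
\int|\nabla\eps|^2+\int W\Big(\big(\tfrac4d+1\big)\eps_1^2+\eps_2^2\Big)\gtrsim\cE(\eps)
\]
for all $\eps=\eps_1+i\eps_2\in H^1$ with $\eps_1\perp Q,\Lambda Q,yQ$ and $\eps_2\perp\Lambda Q,\Lambda^2Q,\nabla Q$.

\smallskip
This property is proved in \cite{MR1} for $d=1$, and with numerical assistance in \cite{FMR,YRZ} for $2\le d\le10$.

\begin{theorem}[The log-log regime in $H^1$, \cite{MR1,MR2,MR3,MR4,MR5,Ra}]\label{thm:MR}
Assume the spectral property. There is a small $\alpha^*>0$ such that, among the $u_0\in H^1$ with $\|Q\|_2^2\le\|u_0\|_2^2<\|Q\|_2^2+\alpha^*$, those whose solution blows up at a finite time $T$ with
\[
\|\nabla u(t)\|_2\sim\sqrt{\frac{\log|\log(T-t)|}{T-t}}
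\]
form an open subset of $H^1$. This subset contains all such data of negative energy.
\end{theorem}

We call these solutions \emph{log-log solutions}. Colliander and Rapha\"el \cite{CR} proved that for $d=2$ they are stable in $H^s$ for every $s>0$. Sun and Zheng \cite{SZ} treated $d\ge3$ and $s>1/(1+\min\{1,4/d\})$, using the commutator estimates of Visan and Zhang \cite{VZ}. Recently Ma, Miao, Song and Zheng \cite{MMSZ} removed the restriction on $s$ by means of an $I$-operator built from heat kernels. Random $L^2$ perturbations are studied in \cite{FM}. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[$H^s$-stability of the log-log regime]\label{thm:main}
Let $d\ge1$ and $0<s\le1$, and assume the spectral property. Let $u_0\in H^1$ generate a log-log solution. If $\|v_0-u_0\|_{H^s}$ is small enough, depending on $s$ and $u_0$, then the solution $v$ with data $v_0$ blows up at a finite time $T$. Moreover, there are parameters $(\lambda(t),x(t),\gamma(t))$ and a function $v^*\in L^2$, which belongs to no $L^p$ with $p>2$, such that as $t\to T$
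\begin{gather}
v(t)-\frac1{\lambda(t)^{d/2}}Q\Big(\frac{x-x(t)}{\lambda(t)}\Big)e^{i\gamma(t)}\to v^*\quad\text{in }L^2,\label{conv}\\
x(t)\to x(T)\in\R^d,\label{xconv}\\
\lambda(t)\sqrt{\frac{\log|\log(T-t)|}{T-t}}\to\sqrt{2\pi}.\label{law}
\end{gather}
\end{theorem}

\begin{remark}
What is new here is the proof. The proofs in \cite{CR,SZ,MMSZ} establish almost conservation laws for $I_Nv$, derive the modulation, virial and Lyapunov estimates again at low regularity, and close a bootstrap over the whole lifespan. None of these steps appears below. We quote no result on rough blowup solutions, and the argument is the same for all $d$ and $s$.

Several ideas are borrowed. Splitting the solution into low and high frequencies, and correcting the splitting after each step, is Bourgain's method \cite{Bo}. That the energy matters only through $\lambda^2E$ is a key observation of \cite{PR,CR}. Finite differences are a classical way to handle a nonsmooth nonlinearity \cite{CW}, and the weak interaction of high frequencies with a log-log core is also exploited in \cite{HR}. Lemma \ref{lem:discrete} and its use are a discrete version of the arguments of \cite{MR4}. The mass flux argument for $v^*\notin L^p$ follows \cite{MR5}.
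\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We begin by stating what we use from the $H^1$ theory. The constructions there depend on two small parameters $\eta$ and $a$.

\begin{proposition}[Localized profiles, {\cite[Proposition 1]{MR4}}]\label{prop:Qb}
For each small $\eta>0$ there are radial functions $Q_b$, defined for small $|b|$, of class $C^1$ in $b$ and supported in $|y|\le2/|b|$, such that $\|Q_b\|_2^2-\|Q\|_2^2\sim b^2$ and
\begin{equation}\label{Qb}
\big\|e^{\frac34\langle y\rangle}(Q_b-Q)\big\|_{C^3}+\big\|e^{\frac34\langle y\rangle}\big(\partial_bQ_b+\tfrac i4|y|^2Q\big)\big\|_{C^2}\to0\quad\text{as }b\to0.
\end{equation}
\end{proposition}

A \emph{decomposition} of $w\in H^1$ is a representation $w=g(Q_b+\eps)$, with $g=(\lambda,x,\gamma)$, in which $b$ and $\cE=\cE(\eps)$ are small and
\begin{equation}\label{orth}
(\eps,|y|^2Q_b)=(\eps,yQ_b)=(\eps,i\Lambda Q_b)=(\eps,i\Lambda^2Q_b)=0.
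\end{equation}
For $b>0$, the Lyapunov functional of \cite{MR4} has the form
\begin{equation}\label{J}
\cJ=f(b)+G,\qquad G=2(\eps,Q_b)+\int\phi(e^{-a/b}y)|\eps|^2\,dy+(\eps,h_b).
\end{equation}
Here $\phi$ is a smooth cutoff supported in $|y|\le3$. The function $h_b$, which is built from the truncated outgoing radiation, is supported in $|y|\le2e^{a/b}$ and satisfies $\|h_b\|_2+\|\partial_bh_b\|_2\le1$. The function $f$ is increasing and Lipschitz for small $b>0$, and $f(b)/b^2\to f_0>0$ as $b\to0$.

Given constants $\alpha,\bar b>0$, we call $w\in H^1$ \emph{modulated} if $\|w\|_2^2\le\|Q\|_2^2+\alpha$ and $w$ has a decomposition with $0<b\le\bar b$ and $\cE\le b^2$. We call an $H^1$ solution $z$ \emph{admissible} on an interval if, at each time in the interval, $z(t)$ is modulated and
\[
P(z)=0,\qquad -e^{-8/b(t)}\le\lambda(t)^2E(z)<0 .
\]

\begin{proposition}[The Merle--Rapha\"el inequalities, \cite{MR4}]\label{prop:MR}
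Assume the spectral property. There is a small $\alpha>0$ such that, for every $\nu\in(0,\frac1{100}]$, one can choose $\eta$, $a\in(0,\frac12)$ and $\bar b,c,C>0$ so that the following holds.

$(i)$ Along an admissible solution the parameters are $C^1$ in time, and
\begin{gather}
|\lambda\lambda_t+b|+\lambda^2|b_t|\le C\cE+e^{-\frac{\pi-\nu}b},\qquad \lambda|x_t|\le C,\label{mod}\\
\lambda^2b_t\ge c\,\cE-e^{-\frac{\pi-\nu}b},\label{vir}\\
\lambda^2\cJ_t\le-e^{-\frac{\pi+\nu}b},\label{lyap}\\
c\,\cE-e^{-\frac{\pi-\nu}b}\le G\le e^{\frac\nu b}\cE+e^{-\frac{\pi-\nu}b}.\label{coer}
\end{gather}

$(ii)$ Let $\nu=\frac1{100}$, and let $u$ be a log-log solution with $P(u)=0$. Near the blowup time, $u(t)$ has a decomposition with $C^1$ parameters satisfying $b>0$, $b\to0$, $\lambda\le\exp(-e^{c/b})$, \eqref{vir} and \eqref{coer}.
\end{proposition}

\begin{remark}
The bounds \eqref{mod} and \eqref{vir} are Lemma 5 and Proposition 2 of \cite{MR4}. The bounds \eqref{lyap} and \eqref{coer} are the monotonicity formula and the estimate on the size of $\cJ$ proved there. See also the summary in \cite[Section 1]{Fa}. We have replaced the quantity $\Gamma_b$ of \cite{MR4} by its bounds $e^{-(1\pm C\eta)\pi/b}$, and absorbed the terms containing $\lambda^2E$.

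In \cite{MR4} these inequalities are written along a fixed solution. Each is derived at a single time, from the equation, the conservation laws and the smallness conditions above. We use them in this local form, as do the bootstrap arguments of \cite{PR,CR,Fa}. The constant $\alpha$ serves to absorb the nonlinear terms in the energy and the momentum, and does not depend on $\nu$. As in the $H^1$ theory, the constant $\sqrt{2\pi}$ is obtained by letting $\nu\to0$.
\end{remark}

We take $\alpha^*<\alpha/2$, and $\nu=\frac1{100}$ unless stated otherwise. Fix
\[
\sigma=\min\Big\{\frac s2,\frac1{(d+2)^2}\Big\},\qquad m=10d,\qquad [r]=\sup_{h\ne0}\frac{\|r(\cdot+h)-r\|_2}{|h|^\sigma}.
\]

\begin{definition}
A splitting $v=w+r$ of a function $v\in L^2$ is \emph{trapped} if $w$ is modulated and, in terms of the decomposition of $w$,
\begin{gather}
\cE\le e^{-2/b},\qquad G\le e^{-3/b},\label{T1}\\
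\lambda^2|E(w)|+\lambda|P(w)|\le e^{-m/b},\label{T2}\\
\hat r(\xi)=0\ \text{ for }\ \lambda|\xi|<b^{-2/\sigma},\qquad\lambda^\sigma[r]\le e^{-2m/b}.\label{T3}
\end{gather}
\end{definition}

These conditions are invariant under the operators $g$. In Section \ref{sec:thm} we reduce Theorem \ref{thm:main} to the following statement.

\begin{proposition}[Trapped data blow up]\label{prop:main}
Suppose that $\|v_0\|_2^2\le\|Q\|_2^2+\alpha/2$ and that $v_0$ has a trapped splitting with $b$ sufficiently small. Then the $L^2$ solution $v$ with data $v_0$ has a finite maximal time $T$, and \eqref{conv}--\eqref{law} hold with $v^*\in L^2\setminus\bigcup_{p>2}L^p$.
\end{proposition}

The main step is that a trapped splitting reproduces itself after one local existence time.

\begin{lemma}[Iteration lemma]\label{lem:iter}
There are $\tau,b_*>0$ with the following property. Let $\|v(0)\|_2^2\le\|Q\|_2^2+\alpha/2$, and let $v(0)=w+r$ be trapped, with $g=\id$ and $b\le b_*$. Then $v$ exists on $[0,\tau]$, with $\|v\|_{L^q_{t,x}}\lesssim1$, and there is a trapped splitting $v(\tau)=w_++r_+$ whose parameters satisfy
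\begin{equation}\label{step}
b_+=b+O(e^{-3/b}),\qquad\lambda_+^2=1-2\tau b+O(b^2),\qquad|x_+|\lesssim1.
\end{equation}
Moreover, there is an admissible solution $z$ on $[0,\tau]$ with
\begin{equation}\label{close}
|E(z)|+\|z(0)-w\|_{H^1}+\|z(\tau)-w_+\|_{H^1}+\|v-z\|_{L^\infty_tL^2_x}\lesssim e^{-10/b},
\end{equation}
whose decomposition satisfies
\begin{equation}\label{zpar}
|b(t)-b|+\cE(t)\lesssim e^{-3/b},\qquad\lambda(t)=1+O(b),\qquad|x(t)|\lesssim1.
\end{equation}
\end{lemma}

The mechanism is as follows. In one step $\lambda$ is multiplied by about $1-\tau b$, so each of $\lambda^2E$, $\lambda P$ and $\lambda^\sigma[r]$ gains a factor $1-cb$. The rough part has high frequency and crosses the core quickly, so the interaction costs only a factor $1+O(b^2)$. The gain exceeds the loss for every $\sigma>0$.

\section{Notation and local estimates}

\subsection{Some notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, $X\sim Y$ if $X\lesssim Y\lesssim X$, and $X\simeq Y$ if $X/Y\to1$. Constants may depend on $d$, $\sigma$ and $\nu$, and $b$ is always small in terms of these. The operator $\Pi_N$ is the sharp Fourier projection onto $|\xi|<N$. We set $r^h=r(\cdot+h)$ and $\mu=\min\{1,4/d\}$.

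The seminorm $[r]$ is not increased by $1-\Pi_N$. It satisfies $[gr]=\lambda^{-\sigma}[r]$ and $[r]\lesssim\|r\|_{H^\sigma}$. The average of $|e^{ih\cdot\xi}-1|^2$ over $|h|\le1/K$ is bounded below for $|\xi|\ge K$. Hence, by Plancherel's theorem,
\begin{equation}\label{high}
\|r\|_2\lesssim K^{-\sigma}[r]\qquad\text{if }\Pi_Kr=0.
\end{equation}

The real derivative $F'$ is homogeneous of degree $4/d$ and smooth away from the origin. Thus for complex numbers $z_1,z_2$ and $0<\theta\le\mu$,
\begin{equation}\label{holder}
\begin{aligned}
|F(z_1)-F(z_2)|&\lesssim(|z_1|+|z_2|)^{\frac4d}|z_1-z_2|,\\
|F'(z_1)-F'(z_2)|&\lesssim(|z_1|+|z_2|)^{\frac4d-\theta}|z_1-z_2|^\theta.
\end{aligned}
\end{equation}
We also use the Gagliardo--Nirenberg inequality $\|w\|_q^q\lesssim\|\nabla w\|_2^2\|w\|_2^{4/d}$.

\subsection{Strichartz estimates and local well-posedness}
On a time interval starting at $0$, let $S=L^\infty_tL^2_x\cap L^q_{t,x}$. We need the Strichartz inequality \cite{Ca} and the local smoothing inequality \cite{CS,Sj,Ve,KPV}:
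\begin{gather}
\|\psi\|_S\lesssim\|\psi(0)\|_2+\|(i\partial_t+\Delta)\psi\|_{L^{q'}_{t,x}},\label{str}\\
\|\langle x\rangle^{-1}e^{it\Delta}\psi_0\|_{L^2(\R\times\R^d)}\lesssim\big\||\nabla|^{-1/2}\psi_0\big\|_2.\label{smooth}
\end{gather}
Note that $1/q'=(1+\frac4d)/q$.

We recall two standard consequences of \eqref{str} and \eqref{holder}; see \cite{CW,Ca}. First, \eqref{nls} is locally well-posed in $L^2$. On a compact subinterval of the lifespan of a solution, the flow is defined and Lipschitz from an $L^2$ neighborhood of the data into $S$. Second, $\|v^h-v\|_S\le C\|v^h(0)-v(0)\|_2$ with $C$ depending only on $\|v\|_{L^q_{t,x}}$. In particular, $H^s$ bounds persist for $0<s\le1$ as long as this norm is bounded.

\begin{lemma}\label{lem:lwp}
If $\tau\in(0,1)$ is small enough, the following holds. Solutions $w,z$ whose data have $H^1$ norm at most $\|Q\|_{H^1}+1$ exist on $[0,\tau]$, and
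\[
\|w\|_S+\|\nabla w\|_S\lesssim1,\qquad\|w\|_{L^q_{t,x}}\lesssim\tau^{1/q},\qquad\|w-z\|_{L^\infty_tH^1_x}\lesssim\|w(0)-z(0)\|_{H^1}^\mu.
\]
If $\|r_0\|_2$ is small, the solution $v$ with data $w(0)+r_0$ exists on $[0,\tau]$, and $\|v-w\|_S\lesssim\|r_0\|_2$.
\end{lemma}

\begin{proof}
Existence and the first bound are the usual $H^1$ theory. The second bound follows from $H^1\subset L^q$. The free evolution of $w(0)+r_0$ is small in $L^q_{t,x}$, so the $L^2$ theory gives the last assertion. In the same way $\|w-z\|_S\lesssim\|w(0)-z(0)\|_2$. Finally, by \eqref{holder},
\[
|\nabla(F(w)-F(z))|\lesssim|w|^{\frac4d}|\nabla(w-z)|+(|w|+|z|)^{\frac4d-\mu}|w-z|^\mu|\nabla z|.
\]
Applying \eqref{str} and absorbing the first term, we get
\[
\|\nabla(w-z)\|_S\lesssim\|w(0)-z(0)\|_{H^1}+\|w-z\|_S^\mu.\qedhere
\]
\end{proof}

\subsection{Almost conservation of the rough part}
The next lemma contains all the low regularity analysis in the paper. The point is that the constant in front of $[r_0]$ is close to $1$.

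\begin{lemma}\label{lem:rough}
Let $\tau$ be small enough, and let $w$ be as in Lemma \ref{lem:lwp}. Suppose that on $[0,\tau]\times\R^d$
\[
|w|\lesssim e^{-|x|/2}+\omega,\qquad\|\omega\|_{L^q_{t,x}}\le\delta,
\]
with $\delta$ small. Let $r_0\in L^2$ satisfy $[r_0]\le\delta$ and $\Pi_Kr_0=0$, where $K\ge1$. Let $v$ be the solution with data $w(0)+r_0$. Then $r=v-w$ satisfies
\[
\|r\|_S\lesssim K^{-\sigma}[r_0],\qquad[r(\tau)]\le\big(1+CK^{-\sigma}+C\delta^{\frac4d}\big)[r_0].
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{high} and Lemma \ref{lem:lwp}. For the second, fix $h$ and put $\varphi=r^h-r$. Then
\begin{align*}
-(i\partial_t+\Delta)\varphi={}&\big[F(w+r^h)-F(w+r)\big]\\
&+\int_0^1\big[F'(w^h+\rho r^h)-F'(w+\rho r^h)\big]r^h\,d\rho.
\end{align*}
We apply \eqref{holder} with $\theta=\sigma(d+2)/2\le\mu$. This gives $|(i\partial_t+\Delta)\varphi|\lesssim V|\varphi|+H$, where
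\[
V=|w|^{\frac4d}+|r|^{\frac4d}+|r^h|^{\frac4d},\qquad H=(|w|+|w^h|+|r^h|)^{\frac4d-\theta}\,|w^h-w|^\theta\,|r^h|.
\]
The Gagliardo--Nirenberg inequality gives $\|w^h-w\|_{q}\lesssim|h|^{\frac2{d+2}}\|\nabla w\|_2$ at each time. By H\"older's inequality,
\[
\|H\|_{L^{q'}_{t,x}}\lesssim|h|^\sigma\|r\|_S\lesssim K^{-\sigma}|h|^\sigma[r_0].
\]

Write $\varphi=\ell+\psi$ with $\ell=e^{it\Delta}\varphi(0)$. Since $\Pi_K\varphi(0)=0$ and $q'<2$, H\"older's inequality and \eqref{smooth} give
\[
\|e^{-2|x|/d}\ell\|_{L^{q'}_{t,x}}\lesssim\|\langle x\rangle^{-1}\ell\|_{L^2_{t,x}}\lesssim K^{-1/2}\|\varphi(0)\|_2 .
\]
Since $V\lesssim e^{-2|x|/d}+\omega^{\frac4d}+|r|^{\frac4d}+|r^h|^{\frac4d}$, it follows that
\[
\|V\ell\|_{L^{q'}_{t,x}}\lesssim\big(K^{-1/2}+\delta^{\frac4d}\big)|h|^\sigma[r_0].
\]
Finally, $\|V\psi\|_{L^{q'}_{t,x}}\lesssim(\tau^{1/q}+\delta)^{4/d}\|\psi\|_S$, and this term can be absorbed in \eqref{str}. As $\psi(0)=0$, we obtain
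\[
\|\psi\|_S\lesssim\big(K^{-\sigma}+\delta^{\frac4d}\big)|h|^\sigma[r_0].
\]
Since $\|\ell(\tau)\|_2=\|\varphi(0)\|_2\le|h|^\sigma[r_0]$, the lemma follows.
\end{proof}

From now on $\tau$ is fixed so that Lemmas \ref{lem:lwp} and \ref{lem:rough} hold.

\section{Proof of Proposition \ref{prop:main}}

In Sections \ref{sec:geo} and \ref{sec:vir}, $\nu\in(0,\frac1{100}]$ is arbitrary. All the $H^1$ functions that we decompose have mass at most $\|Q\|_2^2+\alpha$. In the applications this holds because they are close to $v$ in $L^2$.

\subsection{Control of the geometrical parameters}\label{sec:geo}
We first record the usual modulation lemma in a quantitative form.

\begin{lemma}\label{lem:mod}
A decomposition is unique, with $\gamma$ taken modulo $2\pi$. Moreover:

$(i)$ Let $w=Q_b+\eps$ with $b$ and $\cE(\eps)$ small, and suppose that the pairings in \eqref{orth} have size at most $\delta\lesssim\cE(\eps)^{1/2}$. Then $w$ has a decomposition $g'(Q_{b'}+\eps')$ with
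\begin{gather*}
|b'-b|+|\lambda'-1|+|x'|+|\gamma'|+\big|\cE(\eps')^{\frac12}-\cE(\eps)^{\frac12}\big|\lesssim\delta,\\
\|\eps'-\eps\|_{L^2(|y|\le R)}\lesssim R\delta\qquad(R\ge1).
\end{gather*}

$(ii)$ Let $w$ be modulated with $\frac14\le\lambda\le4$, and let $\|w'-w\|_{H^1}\le e^{-8/b}$. Then $w'$ has a decomposition. The values of $b,\lambda,x,\cE^{1/2},G,\cJ$ for $w$ and $w'$ differ by at most $e^{-6/b}$, and they depend continuously on $w'\in H^1$.
\end{lemma}

\begin{proof}
By \eqref{Qb}, the pairings in \eqref{orth} are always $O(\cE(\eps)^{1/2})$. Consider these pairings for $\eps'=g'^{-1}w-Q_{b'}$, as functions of $(g',b')$. Moving $g'$ onto the test functions shows that they are $C^1$. For $g'$ in a fixed small neighborhood of $\id$ and $b'$ small, their Jacobian is close to the matrix obtained by pairing $\Lambda Q$, $\nabla Q$, $i|y|^2Q$, $iQ$ with $|y|^2Q$, $yQ$, $i\Lambda Q$, $i\Lambda^2Q$, up to nonzero constant factors. This matrix is triangular because $(Q,\Lambda Q)=0$. Its diagonal entries are nonzero multiples of $\|yQ\|_2^2$, $\|Q\|_2^2$ and $\|\Lambda Q\|_2^2$.

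The inverse function theorem now gives existence, local uniqueness, continuous dependence and the bound on the parameters in $(i)$. The mass bound gives $\|\eps\|_2^2\le2\alpha$ for every decomposition. So for two decompositions of the same function, $gQ$ and $g'Q$ are close in $L^2$. Then $g^{-1}g'$ is close to $\id$, and uniqueness follows.

Next, $\eps'-\eps=(g'^{-1}w-w)+(Q_b-Q_{b'})$. The generators of the group are $\Lambda$, $\nabla$ and $i$, and $\|w\|_{H^1}\lesssim1$. Hence this difference is $O(R\delta)$ in $L^2(|y|\le R)$ and $O(\delta)$ in $L^2(e^{-|y|}dy)$. Also
\[
\|\nabla\eps'\|_2=\lambda'\|\nabla(w-g'Q_{b'})\|_2=\|\nabla\eps\|_2+O(\delta).
\]
This proves $(i)$.

For $(ii)$, we may assume $g=\id$ at the cost of a constant. Apply $(i)$ to $w'=Q_b+(\eps+w'-w)$, with $\delta\lesssim e^{-8/b}$ and $R=e^{1/b}$. By \eqref{J}, $G$ and $\cJ$ depend only on $b$ and on the restriction of $\eps$ to $|y|\le R$. They are Lipschitz in these variables with constant $O(b^{-2})$, so they change by $O(b^{-2}e^{-7/b})$.
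\end{proof}

The next lemma produces the data of the comparison solution.

\begin{lemma}\label{lem:proj}
Let $w$ be modulated with $g=\id$, and let $|E(w)|+|P(w)|\le\kappa$, where $\kappa>0$ is small. Then there is $z_0\in H^1$ with $P(z_0)=0$, $-C\kappa\le E(z_0)<0$ and $\|z_0-w\|_{H^1}\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $\tilde w=w\exp\big(i\sum_j\xi_j\arctan x_j\big)$. Then
\[
P_j(\tilde w)=P_j(w)+\xi_j\int\frac{|w|^2}{1+x_j^2},
\]
and the integral is $\gtrsim1$. So some $\xi=O(\kappa)$ gives $P(\tilde w)=0$, and then $\|\tilde w-w\|_{H^1}+|E(\tilde w)|\lesssim\kappa$. We have $\|\tilde w\|_q\sim1$ and
\[
E(\rho\tilde w)=\rho^2\Big(E(\tilde w)-\tfrac1q(\rho^{4/d}-1)\|\tilde w\|_q^q\Big).
\]
Take $z_0=\rho\tilde w$ with $\rho=1+C_1\kappa$ and $C_1$ large.
\end{proof}

\subsection{The virial and Lyapunov inequalities in discrete time}\label{sec:vir}

\begin{lemma}\label{lem:adm}
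Let $z$ be admissible on $[0,t^*]\subset[0,\tau]$, with $\frac13\le\lambda(0)\le3$ and $\beta=b(0)$ small. Then for $0\le t\le t'\le t^*$,
\begin{gather}
\frac1{b(t)}=\frac1\beta+O(1),\quad\lambda(t)^2=\lambda(0)^2-2\beta t+O(\beta^2),\quad|x(t)-x(0)|\lesssim1,\label{adm1}\\
b(t')\ge b(t)-Ce^{-\frac{\pi-\nu}\beta},\qquad G(t')\le G(t)+Ce^{-\frac{\pi-\nu}\beta}.\label{adm2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\cE\le b^2$, \eqref{mod} gives $\lambda^2|(1/b)_t|\lesssim1$ and $(\lambda^2)_t=-2b+O(b^2)$. A continuity argument yields \eqref{adm1}. In particular $e^{-A/b(t)}\sim e^{-A/\beta}$ for each fixed $A$, and the first bound in \eqref{adm2} follows by integrating \eqref{vir}. The second follows from the first, because $G=\cJ-f(b)$, $\cJ$ decreases, and $f$ is increasing and Lipschitz.
\end{proof}

\begin{lemma}\label{lem:discrete}
Let $w$ be modulated, with $\frac12\le\lambda\le2$ and $b$ small. Suppose that $w_+\in H^1$ and that some admissible solution $z$ on $[0,\tau]$ satisfies
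\[
\|z(0)-w\|_{H^1}+\|z(\tau)-w_+\|_{H^1}\le e^{-9/b}.
\]
Then $w_+$ has a decomposition, and
\begin{gather}
b_+\ge b-e^{-\frac{\pi-2\nu}b},\qquad\cJ_+\le\cJ-e^{-\frac{\pi+2\nu}b},\label{D1}\\
|G_+|\le e^{-3/b_+}\qquad\text{if }\ G\le e^{-3/b}\ \text{ or }\ b_+\le b.\label{D2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mod}$(ii)$ and \eqref{adm1}, the values of $b,G,\cJ$ for $w$ and $w_+$ agree with those for $z(0)$ and $z(\tau)$ up to $O(e^{-6/b})$. So \eqref{D1} follows from \eqref{adm2} and \eqref{lyap}. The bound $G_+\ge-e^{-3/b_+}$ follows from \eqref{coer}.

If $b_+>b$ and $G\le e^{-3/b}$, then
\[
G_+=\cJ_+-f(b_+)\le\cJ-f(b)\le e^{-3/b}\le e^{-3/b_+}.
\]
If $b_+\le b$, then $b(\tau)-b(0)\le Ce^{-6/b}$. By the mean value theorem and \eqref{vir}, there is a time $t\in[0,\tau]$ at which $\cE(t)\lesssim e^{-(\pi-\nu)/b}$. By \eqref{coer}, $G(t)\le Ce^{-(\pi-2\nu)/b}$. By \eqref{adm2}, the same bound holds for $G(\tau)$, and hence for $G_+$, with a larger $C$. Since $\pi-2\nu>3$, this proves \eqref{D2}.
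\end{proof}

\subsection{Proof of Lemma \ref{lem:iter}}
Let $w(t)$ be the solution with data $w$.

\smallskip
\noindent\textbf{Step 1: The comparison solution.}
Apply Lemma \ref{lem:proj} with $\kappa=e^{-m/b}$, and let $z$ be the solution with data $z_0$. Since $\mu m\ge10$, Lemma \ref{lem:lwp} gives
\begin{equation}\label{wz}
|E(z)|+\|w-z\|_{L^\infty_tH^1_x}\lesssim e^{-10/b}\qquad\text{on }[0,\tau].
\end{equation}
By \eqref{T1} and Lemma \ref{lem:mod}$(ii)$, $z$ is admissible for small times, and $G(0)\le e^{-3/b}+e^{-6/b}$.

As long as $z$ is admissible, \eqref{adm2} gives $G(t)\le2e^{-3/b}$. Then \eqref{coer} gives $\cE(t)\lesssim e^{-3/b}$, and \eqref{mod} and \eqref{adm1} give the rest of \eqref{zpar}. These bounds are strictly stronger than those in the definition of admissibility. By Lemma \ref{lem:mod}$(ii)$ and continuity, $z$ is admissible on all of $[0,\tau]$, and \eqref{zpar} holds there.

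\smallskip
\noindent\textbf{Step 2: The rough part.}
Write $z(t)=g(t)(Q_{b(t)}+\eps(t))$. By \eqref{Qb} and \eqref{zpar},
\[
|w(t)|\lesssim e^{-|x|/2}+\omega(t),\qquad\omega(t)=|g(t)\eps(t)|+|w(t)-z(t)|.
\]
Since $\|\eps(t)\|_q^q\lesssim\cE(t)$, we have $\|\omega\|_{L^q_{t,x}}\le\delta:=e^{-1/(qb)}$. Apply Lemma \ref{lem:rough} with $K=b^{-2/\sigma}$, so that $K^{-\sigma}+\delta^{4/d}\le2b^2$. It shows that $v$ exists on $[0,\tau]$ and that $r(t)=v(t)-w(t)$ satisfies
\begin{equation}\label{rest}
\|r\|_S\lesssim e^{-2m/b},\qquad[r(\tau)]\le(1+Cb^2)e^{-2m/b}.
\end{equation}
In particular $\|v\|_{L^q_{t,x}}\lesssim1$.

\smallskip
\noindent\textbf{Step 3: The new splitting.}
Set
\[
w_+=w(\tau)+\Pi_{2K}r(\tau),\qquad r_+=(1-\Pi_{2K})r(\tau).
\]
Then
\begin{equation}\label{jump}
\|w_+-w(\tau)\|_{H^1}\lesssim Ke^{-2m/b}\le e^{-3m/(2b)}.
\end{equation}
Together with \eqref{wz} and \eqref{rest}, this proves \eqref{close}. Now compare $w_+$ with $z(\tau)$ by Lemma \ref{lem:mod}$(ii)$. Using \eqref{zpar} and \eqref{adm1}, we obtain \eqref{step} and $\cE_+\lesssim e^{-3/b}$. Thus $w_+$ is modulated, and by \eqref{D2} it satisfies \eqref{T1}.

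By \eqref{step}, $\lambda_+=1-\tau b+O(b^2)$ and $e^{-m/b_+}=(1+O(b^2))e^{-m/b}$. The functionals $E$ and $P$ are conserved by $w(t)$ and Lipschitz on bounded subsets of $H^1$. Hence \eqref{jump} and \eqref{rest} give
\begin{align*}
\lambda_+^2|E(w_+)|+\lambda_+|P(w_+)|&\le\big(1-\tau b+Cb^2\big)e^{-m/b}\le e^{-m/b_+},\\
\lambda_+^\sigma[r_+]&\le\big(1-\sigma\tau b+Cb^2\big)e^{-2m/b}\le e^{-2m/b_+}.
\end{align*}
Finally, $b_+^{-2/\sigma}/\lambda_+\le2K$. So \eqref{T2} and \eqref{T3} hold for the new splitting. \qed

\subsection{End of the proof of Proposition \ref{prop:main}}
Start from a trapped splitting with $b_0\le b_*/2$, and apply Lemma \ref{lem:iter} repeatedly, rescaling at each step. We obtain times $t_{k+1}=t_k+\tau\lambda_k^2$, trapped splittings $v(t_k)=w_k+r_k$ with parameters $(b_k,\lambda_k,x_k,\gamma_k)$, and admissible solutions $z_k$ on $[t_k,t_{k+1}]$. By \eqref{close}, Lemma \ref{lem:discrete} applies at each step. For $k\ge1$ and $b_*$ small, it gives
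\[
\tfrac12f_0b_k^2\le\cJ_k\le\cJ_0\le2f_0b_0^2 .
\]
So $b_k\le2b_0\le b_*$, and the iteration never stops. Since $\cJ_k>0$, the second bound in \eqref{D1} forces $b_k\to0$.

For $t_k\le t<t_{k+1}$, let $g(t)=(\lambda(t),x(t),\gamma(t))$, $b(t)$ and $\eps(t)$ come from the decomposition of $z_k(t)$.

\smallskip
\noindent\textbf{Step 1: The law of $b_k$.} We claim that
\begin{equation}\label{blaw}
b_k\log k\to\pi.
\end{equation}
Fix any $\nu\in(0,\frac1{100}]$, and mark the objects associated with this $\nu$ by a tilde. By \eqref{Qb}, both $Q_b$ and $\tilde Q_b$ equal $Q-\frac i4b|y|^2Q+o(b)$ in $H^1$. For $w_k$ and $z_k(t)$ we have $\cE\lesssim e^{-2/b_k}$. So replacing $Q_b$ by $\tilde Q_b$ leaves a remainder with $\cE=o(b_k^2)$. By Lemma \ref{lem:mod}$(i)$, these functions have decompositions with
\[
\tilde b\simeq b_k,\qquad\tilde\lambda\simeq\lambda_k,\qquad\tilde\cE=o(b_k^2)\qquad\text{as }k\to\infty,
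\]
uniformly in $t$. In view of \eqref{close}, for large $k$ the solution $z_k$ is admissible for this $\nu$, and Lemma \ref{lem:discrete} applies to the sequences $\tilde b_k,\tilde\cJ_k,\tilde G_k$.

Let $X_k=e^{(\pi-3\nu)/\tilde b_k}$. For large $k$, the first bound in \eqref{D1} gives
\[
X_{k+1}\le X_k+C\tilde b_k^{-2}e^{-\nu/\tilde b_k}\le X_k+1.
\]
Hence $\liminf b_k\log k\ge\pi-3\nu$.

Since $0<\tilde b_k\to0$, we have $\tilde b_{k+1}\le\tilde b_k$ for infinitely many $k$. By \eqref{D2} and induction, $|\tilde G_k|\le e^{-3/\tilde b_k}$ for all large $k$. Therefore $\beta_k:=(\tilde\cJ_k/\tilde f_0)^{1/2}\simeq b_k$. For large $k$, the second bound in \eqref{D1} gives $\beta_k-\beta_{k+1}\ge e^{-(\pi+3\nu)/\beta_k}$. So $Y_k=e^{(\pi+3\nu)/\beta_k}$ satisfies
\[
Y_{k+1}-Y_k\ge Y_k\Big(\frac1{\beta_{k+1}}-\frac1{\beta_k}\Big)\ge Y_k(\beta_k-\beta_{k+1})\ge1.
\]
Hence $\limsup b_k\log k\le\pi+3\nu$. Letting $\nu\to0$ proves \eqref{blaw}.

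\smallskip
\noindent\textbf{Step 2: The blowup rate and the blowup point.}
By \eqref{step}, $\lambda_{k+1}/\lambda_k=1-\tau b_k+O(b_k^2)$. With \eqref{blaw}, this gives
\begin{equation}\label{lamk}
-\log\lambda_k\simeq\pi\tau\frac k{\log k}.
\end{equation}
For each $\theta>0$, \eqref{step} also gives $\lambda_k^\theta/b_k-\lambda_{k+1}^\theta/b_{k+1}\simeq\theta\tau\lambda_k^\theta$. Summing, we obtain
\begin{equation}\label{sum}
\sum_{j\ge k}\lambda_j^\theta\simeq\frac{\lambda_k^\theta}{\theta\tau b_k}.
\end{equation}
With $\theta=2$, we see that $T=\lim t_k$ is finite and $T-t_k\simeq\lambda_k^2/(2b_k)$. By \eqref{lamk} and \eqref{blaw},
\[
\log|\log(T-t_k)|\simeq\log k\simeq\frac\pi{b_k},\qquad\text{so}\qquad\lambda_k^2\simeq\frac{2\pi(T-t_k)}{\log|\log(T-t_k)|}.
\]
On $[t_k,t_{k+1})$ we have $\lambda(t)\simeq\lambda_k$ and $T-t\simeq T-t_k$. This proves \eqref{law}. Next, $|x_{k+1}-x_k|+|x(t)-x_k|\lesssim\lambda_k$ on this interval. So \eqref{sum} with $\theta=1$ proves \eqref{xconv}, together with
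\begin{equation}\label{xrate}
|x(t_k)-x(T)|\lesssim\lambda_k/b_k.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Convergence of the remainder.}
Let $\theta=\frac d{d+2}$. By the Hausdorff--Young and H\"older inequalities, $\|\Pi_N\psi\|_2\lesssim N^\theta\|\psi\|_{q'}$. Using $\|v\|_{L^q_{t,x}}\lesssim1$ on each step and scaling, we get
\[
\int_{t_j}^{t_{j+1}}\|\Pi_NF(v)\|_2\,dt\lesssim(N\lambda_j)^\theta.
\]
By Duhamel's formula and \eqref{sum}, $\Pi_Ne^{-it\Delta}v(t)$ converges in $L^2$ as $t\to T$, for every $N$. Since the mass is conserved, $v(t)$ has a weak limit $v^*\in L^2$. Moreover, for $t_k\le t<t_{k+1}$,
\[
\|\Pi_N(v^*-v(t))\|_2\lesssim\frac{(N\lambda_k)^\theta}{b_k}+N^2(T-t)\lesssim\frac{(N\lambda_k)^\theta+(N\lambda_k)^2}{b_k}.
\]
Choose $N=b_k^{2/\theta}/\lambda_k$. The right side is then $O(b_k)$, and $N\to\infty$ by \eqref{lamk}. Thus $\Pi_Nv(t)\to v^*$ in $L^2$.

Since $N\lambda_k\to0$, we have $\|\Pi_Ng(t)Q\|_2\to0$. On the other hand, by \eqref{close} and \eqref{zpar},
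\[
\|(1-\Pi_N)(v(t)-g(t)Q)\|_2\lesssim e^{-10/b_k}+\|Q_{b(t)}-Q\|_2+\frac{\|\nabla\eps(t)\|_2}{N\lambda_k}\to0.
\]
These three limits prove \eqref{conv}. In particular $v(t)$ has no limit in $L^2$, so $T$ is the maximal time of existence.

\smallskip
\noindent\textbf{Step 4: The profile is not in $L^p$.}
Let $0\le\chi\le1$ be a smooth function, equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Put
\[
R_k=\lambda_k^{1/2},\qquad\chi_k(x)=\chi\Big(\frac{x-x(T)}{R_k}\Big),\qquad M_k(t)=\int\chi_k|v(t)|^2.
\]
For $j\ge k$ and $t_j\le t\le t_{j+1}$,
\[
\Big|\frac d{dt}\int\chi_k|z_j|^2\Big|=2\Big|\operatorname{Im}\int\nabla\chi_k\cdot\nabla z_j\,\bar z_j\Big|\lesssim\frac1{R_k\lambda_j}.
\]
On the same interval, $\|v-z_j\|_2\lesssim e^{-10/b_j}\lesssim j^{-3}$ by \eqref{blaw}. By \eqref{conv}, $M_k(t)\to\|Q\|_2^2+\int\chi_k|v^*|^2$ as $t\to T$. Summing over $j\ge k$, we obtain
\[
\Big|\|Q\|_2^2+\int\chi_k|v^*|^2-M_k(t_k)\Big|\lesssim\sum_{j\ge k}\Big(\frac{\lambda_j}{R_k}+j^{-3}\Big)\lesssim\frac{\lambda_k^{1/2}}{b_k}+k^{-2}=o(b_k^2).
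\]
By \eqref{xrate}, $\chi_k=1$ on the support of $g(t_k)Q_{b(t_k)}$ when $k$ is large. Therefore
\[
M_k(t_k)\ge\|Q_{b(t_k)}\|_2^2-C\cE(t_k)^{1/2}-Ck^{-3}\ge\|Q\|_2^2+cb_k^2 .
\]
It follows that
\[
\int_{|x-x(T)|\le2R_k}|v^*|^2\gtrsim b_k^2\sim(\log k)^{-2}.
\]
If $v^*\in L^p$ with $2<p\le\infty$, H\"older's inequality bounds the left side by $CR_k^{d(1-2/p)}$. This contradicts \eqref{lamk}. The proof of Proposition \ref{prop:main} is complete. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thm}
A Galilean boost is an isomorphism of $H^s$ and preserves the class of log-log solutions. It also preserves the conclusions of the theorem, after a change of $x(t)$, $\gamma(t)$ and $v^*$, because $\lambda(t)\to0$. So we may assume that $P(u_0)=0$. Let $u$ be the solution with data $u_0$.

By Proposition \ref{prop:MR}$(ii)$, $0<b(t)\to0$ along $u$. Hence there are times $t_0$, arbitrarily close to the blowup time of $u$, at which $b_t\le0$. At such a time \eqref{vir} and \eqref{coer} give
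\[
\cE\lesssim e^{-\frac{\pi-\nu}b},\qquad G\le Ce^{-\frac{\pi-2\nu}b},
\]
and we also have $\lambda\le\exp(-e^{c/b})$. So we can fix $t_0$ such that $b<b_*/2$ and $u(t_0)$ satisfies \eqref{T1} and \eqref{T2} with strict inequalities. Let $N=2b^{-2/\sigma}/\lambda$, evaluated at this time.

Now let $v_0\to u_0$ in $H^s$. By the local theory, $v$ exists on $[0,t_0]$, and $v(t_0)\to u(t_0)$ in $L^2$ while remaining bounded in $H^s$. Since $\sigma<s$, the convergence also holds in $H^\sigma$. Put
\[
w=u(t_0)+\Pi_N\big(v(t_0)-u(t_0)\big),\qquad r=(1-\Pi_N)\big(v(t_0)-u(t_0)\big).
\]
Then $w\to u(t_0)$ in $H^1$ and $[r]\to0$. By Lemma \ref{lem:mod}, if $\|v_0-u_0\|_{H^s}$ is small enough, then $v(t_0)=w+r$ is a trapped splitting with $b<b_*/2$. Moreover $\|v_0\|_2^2\le\|Q\|_2^2+\alpha/2$.

Proposition \ref{prop:main} now gives \eqref{conv}--\eqref{law} and the assertion on $v^*$. The solution remains in $H^s$ on $[0,T)$ by persistence of regularity. Finally $\|v(t)\|_{H^s}\to\infty$ as $t\to T$, since by \eqref{conv} no sequence $v(t_n)$ with $t_n\to T$ converges in $L^2_{\rm loc}$. \qed

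\end{document}
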